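\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\cl#1{\left\lceil#1\right\rceil}

\begin{document}
\title[A short proof of the congruences for Romik's sequence]{A short
proof of the congruences for Romik's sequence of Taylor coefficients
of Jacobi's theta function $\theta_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F37; Secondary 11B83, 33C05}

\keywords{Jacobi theta function, Taylor coefficients, hypergeometric
series, Kummer congruences}

\begin{abstract}
In [arXiv:2304.11471], Krattenthaler and M\"uller showed that Romik's
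sequence $(d(n))_{n\ge0}$ of normalised Taylor coefficients of
$\theta_3$ at~$i$ is (1) eventually zero modulo powers of primes
$p\equiv3$~(mod~4), (2) eventually periodic modulo powers of primes
$p\equiv1$~(mod~4), and (3) purely periodic modulo powers of~2, with
explicit thresholds and periods. We give a short elementary proof of
their theorem, including all thresholds and periods. Statement~(1) comes
from rescaling a power series, and (2) and~(3) come from taking powers
of first-order differential operators. The thresholds in (1) and~(2)
are improved along the way.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let
$$
\theta_3(\tau)=\sum_{n=-\infty}^\infty e^{i\pi n^2\tau}
$$
be Jacobi's theta function. Romik~\cite{Romik} introduced numbers
$d(n)$ by means of the expansion
\begin{equation} \label{eq:Taylor}
\theta_3\left(i\frac {1+z} {1-z}\right)=
\theta_3(i)(1-z)^{1/2}\sum_{n=0}^\infty \frac {d(n)} {(2n)!}\Phi^{n}z^{2n},
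\qquad \Phi=\frac{\Gamma^8(1/4)}{128\pi^4},
\end{equation}
and proved that they are integers. His table of values starts with
\begin{equation} \label{eq:values}
1,\ 1,\ -1,\ 51,\ 849,\ -26199,\ 1341999,\ 82018251,\ \dots
\end{equation}
He conjectured that, modulo an odd prime~$p$, the sequence terminates if
$p\equiv3$~(mod~4) and becomes periodic if $p\equiv1$~(mod~4), and he
asked what happens modulo prime powers.

Scherer~\cite{Scherer} settled the case of primes $p\equiv3$~(mod~4), as
well as the moduli 2 and~5. For $p\equiv1$~(mod~4), Guerzhoy, Mertens and
Rolen~\cite{GMR} applied Katz's $q$-expansion principle to the question of
periodicity for general modular forms of half-integral
weight,\footnote{See the first footnote of~\cite{KM} for a discussion of
how the normalisation in~\cite{GMR} relates to Romik's.} while
Wakhare~\cite{Wakhare} found an explicit period modulo~$p$ by elementary
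means. Kim and Lee~\cite{KL}, extending work of Larson and
Smith~\cite{LS}, used the theory of modular forms modulo prime powers to
obtain Part~(1) of the theorem below for $p\ne3$. The complete result is
due to Krattenthaler and M\"uller.

\begin{theorem}[{\cite[Theorem~1]{KM}}] \label{thm:main}
Let $p$ be a prime and $e$ a positive integer.

{\em(1)} If $p\equiv3$~{\em(mod~4)} and $e\ge2$, then $p^e$ divides $d(n)$
for all $n\ge\cl{\frac{(e-1)p^2}{2}}$.

{\em(2)} If $p\equiv1$~{\em(mod~4)}, then
$d\big(n+\frac14p^{e-1}(p-1)^2\big)\equiv d(n)$~{\em(mod~$p^e$)} for all
$n\ge e+1$.

{\em(3)} If $e\ge3$, then $d(n+2^{e-1})\equiv d(n)$~{\em(mod~$2^e$)} for all
$n\ge0$. Modulo~$4$, the sequence $(d(n))_{n\ge0}$ consists of repetitions
of the block $1,1,3,3$.
\end{theorem}

The proof in~\cite{KM} starts from an identity of Romik of the form
$H(U(t))=F(t)^{1/2}$, where $H$ is a generating function for the numbers
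$d(n)$ and $U=G/F$ is a quotient of hypergeometric series. It establishes
congruences for the coefficients of $U$ and of~$F^{1/2}$, solves for $d(n)$
by Lagrange inversion, and then analyses the resulting sums over
partitions term by term, by counting carries in base~$p$.

The aim of this note is to prove Theorem~\ref{thm:main} from the same
identity without expanding any quotient, square root or inverse series.
The only coefficients that we estimate are those of $F$ and~$G$, and these
are explicit products. For $p\equiv3$~(mod~4), the substitution
$t\mapsto p^{1/(p+1)}t$ makes all the series $p$-integral, and Part~(1) can
be read off. For $p=2$, we use that $H^2$ has integer derivatives at~0.
For $p\equiv1$~(mod~4), the series $F$ is $p$-integral as it stands, so
that $d/dU$ is a derivation of $\Z_p[[t]]$, and we compute its $p$-th
power. No result of~\cite{KM} is used. Beyond textbook number theory, we
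need only Romik's identity, whose derivation we recall, the integrality of
$d(n)$, and the first five values in~\eqref{eq:values}.

Several of the ideas have a history. The operator $\delta^p-a\delta$ of
Section~\ref{sec:delta} is the classical tool for proving Kummer
congruences for Hurwitz series; see Carlitz~\cite{Carlitz} and
Snyder~\cite{Snyder}. Proposition~\ref{prop:Kummer} is a congruence of this
kind, with the exponent of the modulus halved as in \^Onishi's congruence
for universal Bernoulli numbers~\cite{Onishi}. Following the powers of a
derivation through a chain of ideals is also the method of \cite{LS}
and~\cite{KL}, there in a ring of quasimodular forms. The insight that
periodicity modulo powers of~2 is a general feature of square roots is
from~\cite{KM}, where it is applied to~$F^{1/2}$; we apply it to $H$
itself and prove it differently. Inversion of $p$-integral series is a
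standard device, which Raghava~\cite[\S14]{Raghava} has recently used at
$p=3$ for another sequence attached to hypergeometric series.

The note is organised as follows. Section~\ref{sec:Romik} presents Romik's
identity, and Section~\ref{sec:FG} contains the estimates for $F$ and~$G$.
Parts~(1) and~(3) of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:3mod4} and~\ref{sec:two}, respectively, and Part~(2) in
Sections~\ref{sec:delta} and~\ref{sec:1mod4}. These three proofs are
independent of one another. In Section~\ref{sec:final} we compare our bounds
with those conjectured in~\cite{KM}.

\section{Romik's identity for the generating function of $d(n)$}
\label{sec:Romik}

In this section we fix the notation and recall our starting point. Put
$$
A(j)=\prod_{\ell=1}^j(4\ell-3)\quad\text{and}\quad
B(j)=\prod_{\ell=1}^j(4\ell-1),
$$
and define
$$
F(t)=\sum_{j\ge0}\frac{A(j)^2}{(2j)!}t^{2j},\qquad
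G(t)=\sum_{j\ge0}\frac{B(j)^2}{(2j+1)!}t^{2j+1},\qquad
U(t)=\frac{G(t)}{F(t)}.
$$
Both $F$ and $G$ solve the differential equation
\begin{equation} \label{eq:ODE}
\big((1-4t^2)y'\big)'=y,
\end{equation}
since it amounts to $y^{(m+2)}(0)=(2m+1)^2y^{(m)}(0)$ for all $m\ge0$.
Romik's identity \cite[Theorem~3]{Romik}, with his variable $t$ replaced
by~$t^2$, reads
\begin{equation} \label{eq:Romik}
H(U(t))=F(t)^{1/2},\quad\text{where }
H(x)=\sum_{n\ge0}\frac{d(n)}{2^n(2n)!}x^{2n}.
\end{equation}

\begin{remark}
This is a restatement of Jacobi's formula
$\theta_3^2\big(iK(-t)/K(t)\big)=K(t)$, where
$K(t)={}_2F_1\big(\frac12,\frac12;1;\frac12+t\big)$. Indeed, $K$
solves~\eqref{eq:ODE}, so that $K=\theta_3^2(i)(F+\kappa G)$, with the
classical value $\kappa=K'(0)/K(0)=8\pi^2/\Gamma^4(1/4)$. For
$z=-\kappa U(t)$ we get $K(-t)/K(t)=(1+z)/(1-z)$ and
$K(t)=\theta_3^2(i)(1-z)F(t)$. As $\Phi\kappa^2=\frac12$, the
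expansion~\eqref{eq:Taylor} turns into~\eqref{eq:Romik}.
\end{remark}

By \eqref{eq:ODE}, the series $(1-4t^2)(FG'-F'G)$ has derivative zero, so
it equals its constant term~1. Differentiation with respect to~$U$ is
therefore the operator
\begin{equation} \label{eq:delta}
\delta:=\frac1{U'(t)}\,\frac d{dt}=(1-4t^2)F(t)^2\frac d{dt}.
\end{equation}

\begin{lemma} \label{lem:delta}
We have $d(n)=2^n\big(\delta^{2n}F^{1/2}\big)(0)$ for all $n\ge0$.
Furthermore, all derivatives of $H^2$ at~$0$ are integers.
\end{lemma}

\begin{proof}
For any power series $\varphi$, the chain rule gives
$\big(\delta^m(\varphi\circ U)\big)(0)=\varphi^{(m)}(0)$. The choice
$\varphi=H$ yields the first assertion, and $\varphi=H^2$ yields
$(H^2)^{(m)}(0)=(\delta^mF)(0)$. By Leibniz's rule, the power series all of
whose derivatives at~0 are integers form a ring. It contains $t$ and~$F$ and
is stable under $d/dt$. By~\eqref{eq:delta}, it thus contains~$\delta^mF$.
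\end{proof}

\section{The coefficients of $F$ and $G$ at odd primes}
\label{sec:FG}

Here we bound the denominators of $F$ and~$G$. We write $\Z_p$ for the ring
of $p$-adic integers, $v_p$ for the $p$-adic valuation, and $s_p(N)$ for
the sum of the digits of~$N$ in base~$p$. Legendre's formula states that
\begin{equation} \label{eq:Legendre}
v_p(N!)=\sum_{r\ge1}\fl{\frac N{p^r}}=\frac{N-s_p(N)}{p-1}.
\end{equation}

\begin{lemma} \label{lem:FG3}
If $p\equiv3$~{\em(mod~4)}, then the coefficients of $t^{2j}$ in $F(t)$ and
in $G(t)/t$ have $p$-adic valuation at least $-2j/(p+1)$.
\end{lemma}

\begin{proof}
For $2j\le p-1$ the coefficients are $p$-integral. Indeed, the only
denominator divisible by~$p$ is $(2j+1)!=p!$, and in that case $p$ is one of
the factors $3,7,\dots,2p-3$ of~$B(j)$.

Now let $2j\ge p+1$, and let $\rho$ be maximal with $p^\rho\le2j+1$. Each of
the products $A(j)$ and $B(j)$ has at least $\fl{j/p^r}$ factors divisible
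by~$p^r$. Hence both valuations are at least
$$
\sum_{r=1}^\rho\left(2\fl{\frac j{p^r}}-\fl{\frac{2j+1}{p^r}}\right)\ge-\rho.
$$
It remains to see that $2j\ge\rho(p+1)$. For $\rho=1$ this is our
assumption, and for $\rho\ge2$ we have
$2j\ge p^\rho-1\ge2\big(1+(\rho-1)p\big)\ge\rho(p+1)$.
\end{proof}

\begin{lemma} \label{lem:F1}
If $p\equiv1$~{\em(mod~4)}, then $F\in\Z_p[[t]]$.
\end{lemma}

\begin{proof}
The factors of $A(j)$ are the positive integers below $4j$ that are congruent
to~1 modulo~4. Suppose that exactly $N_r$ of them are divisible by~$p^r$.
Since $p^r\equiv1$~(mod~4), these are $p^r,5p^r,\dots,(4N_r-3)p^r$, and
$(4N_r+1)p^r>4j$. Thus $\fl{2j/p^r}\le2N_r$. Summing over~$r$, we obtain
$v_p\big((2j)!\big)\le v_p\big(A(j)^2\big)$.
\end{proof}

\section{The numbers $d(n)$ modulo powers of a prime $p\equiv3$ (mod $4$)}
\label{sec:3mod4}

Part~(1) of Theorem~\ref{thm:main} is the second assertion of the following
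theorem.

\begin{theorem} \label{thm:3mod4}
Let $p\equiv3$~{\em(mod~4)} be a prime. For all $n\ge0$, we have
\begin{equation} \label{eq:bound}
v_p\big(d(n)\big)\ge v_p\big((2n)!\big)-\frac{2n}{p+1}.
\end{equation}
In particular, $p^e$ divides $d(n)$ if $e\ge2$ and $2n\ge(e-1)p^2$.
\end{theorem}

\begin{proof}
Choose $\lambda\in\overline{\Q}_p$ with $\lambda^{p+1}=p$, and let
$\mathcal O=\Z_p[\lambda]$. By Lemma~\ref{lem:FG3}, the series $F(\lambda t)$
and $G(\lambda t)/(\lambda t)$ lie in $1+t\mathcal O[[t]]$. Hence
$U(\lambda t)/\lambda$ lies in $t+t^2\mathcal O[[t]]$, and so its compositional
inverse $V(x)$ has coefficients in~$\mathcal O$. We put $t=\lambda V(x)$
in~\eqref{eq:Romik}. Since the binomial series $(1+X)^{1/2}$ has coefficients
in $\Z[\frac12]\subset\mathcal O$, we obtain
$$
H(\lambda x)=F\big(\lambda V(x)\big)^{1/2}\in\mathcal O[[x]].
$$
The coefficient of $x^{2n}$ on the left is
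$\lambda^{2n}d(n)/\big(2^n(2n)!\big)$. This proves~\eqref{eq:bound}.

If $2n\ge(e-1)p^2$ with $e\ge2$, then $k:=\fl{2n/p}$ is at least~$p$, whence
$2n<(k+1)p\le k(p+1)$. By \eqref{eq:bound} and~\eqref{eq:Legendre},
\begin{equation*}
v_p\big(d(n)\big)\ge k+\fl{\frac{2n}{p^2}}-\frac{2n}{p+1}
>\fl{\frac{2n}{p^2}}\ge e-1.\qedhere
\end{equation*}
\end{proof}

\section{The numbers $d(n)$ modulo powers of $2$}
\label{sec:two}

In this section we prove Part~(3) of Theorem~\ref{thm:main}. We first give a
criterion for periodicity in terms of a logarithmic derivative, and then we
apply it to $H(2\sqrt s)$.

\begin{lemma} \label{lem:two}
Let $Y(s)=\sum_{n\ge0}y(n)s^n/n!\in\Q_2[[s]]$ satisfy $y(0)=1$ and
$Y'/Y\in1+2\Z_2[[s]]$. Then all $y(n)$ lie in~$\Z_2$. If moreover
$y(4)\equiv1$~{\em(mod~8)}, then
$$
y(n+2^{e-1})\equiv y(n)\pmod{2^e},\quad\text{for $n\ge0$ and $e\ge3$}.
$$
\end{lemma}

\begin{proof}
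Consider the operator $T=\frac d{ds}+\frac{Y'}Y$ on $\Z_2[[s]]$, and let $I$ be
the identity operator. Since $(Yf)'=Y\cdot Tf$, we have
$y(n)=(T^n1)(0)\in\Z_2$. By assumption, $T\equiv\frac d{ds}+I$~(mod~2). As
second derivatives vanish modulo~2, it follows that
$$
T^n1\equiv1\pmod2\qquad\text{and}\qquad T^2\equiv I\pmod 2.
$$
Thus $T^2=I+2W$ for a linear operator $W$ on $\Z_2[[s]]$, and $T^4=I+4X$ with
$X=W+W^2$. Repeated squaring gives
$$
T^{2^{e-1}}\equiv I+2^{e-1}X\pmod{2^e},\quad\text{for }e\ge3.
$$
We apply both sides to $T^n1$ and set $s=0$. Since $XT^n1\equiv X1$~(mod~2), the
result is
$$
y(n+2^{e-1})\equiv y(n)+2^{e-1}(X1)(0)\pmod{2^e}.
$$
Finally, $(X1)(0)=(y(4)-1)/4$ is even if $y(4)\equiv1$~(mod~8).
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:main}(3)}]
Since $(2n)!=2^nn!\,(2n-1)!!$, we have
$$
Y(s):=H(2\sqrt s)=\sum_{n\ge0}y(n)\frac{s^n}{n!},\quad\text{with }
y(n)=\frac{d(n)}{(2n-1)!!}.
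$$
By Lemma~\ref{lem:delta}, we may write $H(x)^2=\sum_{j\ge0}h_jx^{2j}/(2j)!$ with
integers~$h_j$. Here $h_0=h_1=1$, because $H(x)=1+x^2/4+\cdots$. Therefore
$$
Y^2=\sum_{j\ge0}h_j\frac{4^j}{(2j)!}s^j\qquad\text{and}\qquad
YY'=\sum_{j\ge0}h_{j+1}\frac{4^j}{(2j+1)!}s^j.
$$
For $j\ge1$ we have $v_2\big((2j+1)!\big)=v_2\big((2j)!\big)<2j$. So both series
lie in $1+2\Z_2[[s]]$, and the same is true of their quotient $Y'/Y$.
Moreover, $y(4)=849/105\equiv1$~(mod~8). By Lemma~\ref{lem:two}, the sequence
$(y(n))_{n\ge0}$ has period $2^{e-1}$ modulo~$2^e$ for $e\ge3$.

The sequence $\big((2n-1)!!\big)_{n\ge0}$ has this period too. Indeed, $2^{e-1}$
consecutive odd numbers represent the units modulo~$2^e$. Pairing each unit
with its inverse leaves $\pm1$ and $2^{e-1}\pm1$, whose product is~1
modulo~$2^e$. Hence $d(n)=(2n-1)!!\,y(n)$ has period $2^{e-1}$ modulo~$2^e$.
The assertion modulo~4 follows from the case $e=3$ and the initial values
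$1,1,-1,51$.
\end{proof}

\section{The derivation $\delta$ modulo powers of a prime $p\equiv1$ (mod $4$)}
\label{sec:delta}

Throughout this section and the next, $p$ is a prime with $p\equiv1$~(mod~4),
and $R=\Z_p[[t]]$. By Lemma~\ref{lem:F1} and~\eqref{eq:delta}, the series
$F^{1/2}$ and $U'$ lie in $1+tR$, and $\delta$ is a derivation of~$R$. Put
$$
a=-B\big(\tfrac{p-1}2\big)^2=-\big(3\cdot7\cdots(2p-3)\big)^2
\qquad\text{and}\qquad L=\delta^p-a\delta.
$$
We show first that $L$ vanishes modulo $p$ and~$t^p$, and then we deduce a
divisibility property of the powers of~$L$.

\begin{lemma} \label{lem:L}
The operator $L$ maps $R$ into the ideal $(p,t^p)$.
\end{lemma}

\begin{proof}
Since $U'\in R$, $U(0)=0$ and $F(0)=1$, Leibniz's rule applied to $G=UF$ gives
$U^{(p)}(0)\equiv G^{(p)}(0)=-a$~(mod~$p$). Let $w\in t+t^2R$ be the sum of the
terms of $U$ of degree less than~$p$.

The ideal $(p,t^p)$ is stable under~$\delta$, and from now on we compute in
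the quotient ring $\mathbb F_p[t]/(t^p)$. This ring is generated by~$w$, and in
it $w^{p-1}=t^{p-1}$ and $w^p=0$. By Wilson's theorem,
$$
U'=w'+\frac{U^{(p)}(0)}{(p-1)!}t^{p-1}=w'+at^{p-1}.
$$
On dividing by $U'$, which has constant term~1, we find $\delta w=1-aw^{p-1}$.
Consequently $\delta(w^k)=kw^{k-1}$ for $k\ge2$, and
$$
\delta^pw=-a\,\delta^{p-1}(w^{p-1})=-a\,(p-1)!\,\delta w=a\,\delta w.
$$
So $L$ annihilates the generator~$w$. In characteristic~$p$, Leibniz's rule
shows that $\delta^p$, and with it~$L$, is a derivation. Hence $L$ annihilates
the whole quotient ring.
\end{proof}

\begin{proposition} \label{prop:Kummer}
For all $f\in R$ and $k\ge0$, the number $(L^kf)(0)$ is divisible
by~$p^{\cl{k/2}}$.
\end{proposition}

\begin{proof}
Let $J_k$ be the ideal of $R$ generated by the monomials $\mu=p^it^{pj}$ with
$i,j\ge0$ and $2i+j\ge k$. Then $J_0=R$, $J_1=(p,t^p)$, and
$J_kJ_1\subseteq J_{k+1}$. The constant term of an element of $J_k$ is divisible
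by $p^{\cl{k/2}}$, so it suffices to prove that $LJ_k\subseteq J_{k+1}$.

For a generator $\mu$ of $J_k$, the series $\delta\mu$ is zero if $j=0$, and it
is a multiple of $p^{i+1}t^{p(j-1)}$ otherwise. In both cases
$\delta\mu\in J_{k+1}$. Hence all the ideals $J_k$ are stable under~$\delta$, and
$\delta(\mu g)\equiv\mu\,\delta g$~(mod~$J_{k+1}$) for every $g\in R$. By
iteration,
$$
L(\mu g)\equiv\mu\,Lg\pmod{J_{k+1}}.
$$
By Lemma~\ref{lem:L}, the right-hand side lies in $J_kJ_1\subseteq J_{k+1}$.
\end{proof}

\section{The numbers $d(n)$ modulo powers of a prime $p\equiv1$ (mod $4$)}
\label{sec:1mod4}

Part~(2) of Theorem~\ref{thm:main} now follows from the binomial theorem. The
congruence~\eqref{eq:twist} below is proved in~\cite{KM} for $n\ge e+1$; for
$e=1$ and $n\ge\frac{p+1}2$ it goes back to Wakhare~\cite{Wakhare}.

\begin{theorem} \label{thm:1mod4}
Let $p\equiv1$~{\em(mod~4)} be a prime, let $e\ge1$, and put
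$\gamma=2^{(p-1)/2}a$. Then
\begin{equation} \label{eq:twist}
d\big(n+\tfrac12p^{e-1}(p-1)\big)\equiv\gamma^{p^{e-1}}d(n)\pmod{p^e},
\quad\text{for }n\ge e.
\end{equation}
Moreover, $(d(n))_{n\ge e}$ is purely periodic modulo~$p^e$, and
$\frac14p^{e-1}(p-1)^2$ is a period.
\end{theorem}

\begin{proof}
Let $n\ge e$, $N=p^{e-1}$ and $M=\delta^{p-1}-a$, so that $L=\delta M$. We have
\begin{equation} \label{eq:binom}
\delta^{2n+(p-1)N}-a^N\delta^{2n}=\sum_{k=1}^N\binom Nka^{N-k}\delta^{2n}M^k.
\end{equation}
We apply both sides to $F^{1/2}$, set $t=0$, and claim that each summand on the
right becomes divisible by~$p^e$.

If $k\ge2n$, then $\delta^{2n}M^k=L^{2n}M^{k-2n}$, and
Proposition~\ref{prop:Kummer} supplies a factor~$p^n$, which is enough. If
$k<2n$, then $\delta^{2n}M^k=L^k\delta^{2n-k}$, and the proposition supplies a
factor $p^{\cl{k/2}}$. With $v=v_p(k)$ we have $k\ge p^v\ge2v+1$, so that
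$\cl{k/2}\ge v+1$. The missing factor $p^{e-1-v}$ divides
$\binom Nk=\frac Nk\binom{N-1}{k-1}$. This proves the claim. After
multiplication by $2^{n+(p-1)N/2}$, Lemma~\ref{lem:delta}
yields~\eqref{eq:twist}.

The only odd multiple of $p$ between 0 and $2p$ is $p$ itself, and it is not
among $3,7,\dots,2p-3$. So $p$ does not divide $B\big(\frac{p-1}2\big)$. Since
$\frac{p-1}2$ is even, Fermat's theorem gives
$$
\gamma^{(p-1)/2}=\Big(2^{(p-1)/4}B\big(\tfrac{p-1}2\big)\Big)^{p-1}\equiv1\pmod p,
$$
and hence $\gamma^{p^{e-1}(p-1)/2}\equiv1$~(mod~$p^e$). The periodicity follows on
applying \eqref{eq:twist} $\frac{p-1}2$ times.
\end{proof}

All three parts of Theorem~\ref{thm:main} are now established.

\section{Some remarks on the conjectured bounds}
\label{sec:final}

In the last section of~\cite{KM}, Krattenthaler and M\"uller conjecture that the
threshold in Theorem~\ref{thm:main}(1) can be replaced by $\cl{ep^2/4}$. For
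each~$p$, Theorem~\ref{thm:3mod4} confirms this for all but finitely many~$e$.

\begin{corollary} \label{cor:conj}
For every prime $p\equiv3$~{\em(mod~4)} there is an integer $e_0(p)$ such that
$p^e$ divides $d(n)$ whenever $e\ge e_0(p)$ and $n\ge\cl{ep^2/4}$.
\end{corollary}

\begin{proof}
By \eqref{eq:Legendre}, the bound \eqref{eq:bound} can be written as
$$
v_p\big(d(n)\big)\ge\frac{4n}{p^2-1}-\frac{s_p(2n)}{p-1}.
$$
Since $s_p(2n)=O(\log n)$, the right-hand side is at least $4n/p^2$ for all
sufficiently large~$n$.
\end{proof}

Our arguments do not settle the remaining exponents~$e$. Nor do they give the
further conjecture of~\cite{KM} that the period in Theorem~\ref{thm:main}(2) can
be halved.

\end{document}
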